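# The Rate-Distortion Region of Three-Terminal Interactive Lossy Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rey Vega, Piantanida and Hero gave an inner bound to the rate-distortion region of three nodes that interact over noiseless broadcast links. We replace it by an equality that holds for every finite source, all distortion measures and any number of rounds, including an unlimited number. Like their bound, the characterization uses finitely many auxiliary random variables, Markov chains and linear information inequalities, and it has no cardinality bounds. All but one of its Markov chains involve a source variable. This exception is unavoidable: every strictly feasible inner bound whose chains all involve a source variable loses arbitrarily many bits on some source, however large its auxiliary alphabets are. We also show that the earlier bound can overestimate the sum-rate by an arbitrarily large factor.

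## I. Introduction

### A. Motivation and related works

In interactive source coding, nodes with correlated observations speak in turn and then estimate each other's data. Kaspi [2] found the rate-distortion region for two nodes. With three nodes, each message has two listeners with different side information, as in the Heegard–Berger problem [3], and each listener can also relay for the other. Rey Vega, Piantanida and Hero [1, Theorem 1] obtained an inner bound from layered common and private descriptions. They proved converses in five special settings and left the general region open. The unified random coding bound of Lee and Chung [4] supplies further inner bounds, but no converse.

Körner [5] asked what should count as a single-letter solution of such a problem. Li [6] described general capacity regions by first-order formulas with alternating quantifiers over random variables. The closest work to ours is that of Salek and Smith [7]. They characterize the capacity region of the broadcast channel with a fixed number of auxiliaries of unbounded size, and show that existential quantifiers suffice. We seek a result of that kind for interactive source coding, and claim no priority for this type of characterization. In the opposite direction, Watanabe [8] asks how to make precise the belief that some problems have no single-letter solution in the conventional sense.

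### B. Main contributions

**The general region.** Theorem 1 determines the region for $K$ rounds, and for unlimited rounds, by giving each node a forward state and a backward state. Theorem 2 rewrites the result using only Markov chains and linear information inequalities. It needs $3K+47$ auxiliaries for $K$ rounds and $50$ for unlimited rounds. Exactly one of its chains involves no source variable.

**Limits of conventional inner bounds.** Theorem 3 shows that the bound of [1] loses an unbounded factor, however many rounds it uses. Theorem 4 shows that no bound of the same conventional form is tight, even in a multi-letter version of fixed length. Thus the least number of source-free chains in a strictly feasible exact formula is one.

Our auxiliary alphabets are finite but not bounded, so we do not obtain an algorithm for computing the region.

Section II states the problem and Section III the characterization. Section IV compares it with known regions, and Section V proves the separations. Sections VI and VII discuss and summarize the results. Theorems 1 and 2 are proved in the appendices.

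*Notation.* All random variables take finitely many values. Logarithms are binary, and $H_2$ is the binary entropy function. We write $P-Q-R$ for $I(P;R|Q)=0$. An omitted index denotes the whole tuple, as in $X=(X_1,X_2,X_3)$, and $U^{\tau}=(U_1,\dots,U_\tau)$.

## II. Problem Formulation

Node $i$ observes the component $X_i$ of a memoryless source $X\sim p$. For each $j\ne i$ it estimates $X_j$ in a finite alphabet, under a distortion measure $d_{ij}(x_j,\hat x)\ge0$. Node-dependent measures correspond to the node-dependent reconstruction alphabets allowed in [1].

**Definition 1 (Codes and regions).** Let $i(\tau)\in\{1,2,3\}$ be congruent to $\tau$ modulo $3$. A $K$-round code of length $n$ has messages $J_\tau\in\mathcal J_\tau$ for $1\le\tau\le3K$, where $J_\tau$ is a function of $(X_{i(\tau)}^n,J^{\tau-1})$. The estimate $\hat X_{ij}^n$ is a function of $(X_i^n,J)$. The region $\mathcal R(K)$ is the closure of the set of $(\mathbf R,\mathbf D)$ for which some code has

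$$\frac1n\sum_{\tau:\,i(\tau)=i}\log|\mathcal J_\tau|\le R_i,\qquad i=1,2,3,$$

and expected per-letter distortions at most $D_{ij}$. The closure of $\bigcup_K\mathcal R(K)$ is denoted by $\mathcal R(\infty)$.

By concatenation of codes, these regions are convex, and the section of $\mathcal R(K)$ at $\mathbf D$ is the region $\mathcal R_3(\mathbf D,K)$ of [1].

**Definition 2 (Formulas).** A *formula* consists of three finite lists, which do not depend on the source or the distortion measures:

- names of random variables, including the $X_i$ and the $\hat X_{ij}$;
- Markov chains among tuples of these variables;
- homogeneous linear inequalities in their joint entropies and in a real vector $\rho$ that includes $R_1,R_2,R_3$.

A *solution* is a joint distribution with $X\sim p$, together with a vector $\rho$, satisfying all the conditions. The *region* of the formula is the closure of the set of $(\mathbf R,\mathbf D)$ given by solutions with $D_{ij}\ge\mathbb E\,d_{ij}(X_j,\hat X_{ij})$. The *$\ell$-letter version* applies the formula to $X^\ell$, with averaged distortions, and divides the rates by $\ell$.

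**Definition 3 (Regular formulas).** A Markov chain is *anchored* if some $X_i$ occurs in it. A formula is *strictly feasible* if some solution, for some source, satisfies all its inequalities strictly. It is *regular* if it is strictly feasible and all its chains are anchored.

*Remark 1.* Independence is a chain with an empty middle term. The condition that $V$ is a function of $W$ is the anchored chain $V-W-(V,X)$. Strict feasibility prevents an unanchored chain from being disguised as an inequality $I(P;R|Q)\le0$.

## III. The Rate-Distortion Region

### A. Characterization with states

We first describe the coding scheme. Each node scans its source sequence from left to right and updates a *forward state*. Its descriptions depend on that state as well as on the current symbol. After the exchange, it scans the sequence from right to left, updates a *backward state* and produces its estimates.

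At a given position, $A_i$ and $B_i$ denote the forward and backward states on the left of the symbol, and $A_i'$ and $B_i'$ denote those on its right. Put

$$Y_i=(A_i,X_i),\qquad S=(A_1,A_2,A_3,B_1,B_2,B_3),$$

and define $S'$ in the same way from the primed states.

For finite $K$, let $\mathcal P(K)$ be the set of joint distributions of $X\sim p$, the twelve states, descriptions $U=(U_1,\dots,U_{3K})$ and estimates $\hat X_{ij}$ that satisfy the following conditions.

- **(C1)** $A$ is independent of $X$.
- **(C2)** $U_\tau-(Y_{i(\tau)},U^{\tau-1})-Y$ for every $\tau$.
- **(C3)** $A_i'$ is a function of $Y_i$.
- **(C4)** $B'-A'-(Y,U)$.
- **(C5)** $B_i$ and $\hat X_{ij}$ are functions of $(Y_i,U,B_i')$.
- **(C6)** After each of its six coordinates is relabelled bijectively, $S'$ has the same distribution as $S$.

Define $\mathcal P(\infty)$ in the same way with only three descriptions, and with (C3) relaxed so that $A_i'$ is a function of $(Y_i,U)$.

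**Theorem 1 (Rate-distortion region).** *For every source, all distortion measures and every $K\in\{1,2,\dots,\infty\}$, the region $\mathcal R(K)$ is the closure of the set of $(\mathbf R,\mathbf D)$ satisfying*

$$R_i\ge\sum_{\tau:\,i(\tau)=i}\ \max_{j\ne i}\,I(Y_i;U_\tau|Y_j,U^{\tau-1}),\qquad D_{ij}\ge\mathbb E\,d_{ij}(X_j,\hat X_{ij})\tag{1}$$

*for some distribution in $\mathcal P(K)$.*

The proof is in Appendix A.

*Remark 2.* Stationarity conditions such as (C6) are familiar from block-Markov coding, for example from Han's bound for the two-way channel [9]. The backward state is what lets a node use later source symbols in estimating an earlier one.

### B. Characterization with Markov chains only

Condition (C6) is not of the kind allowed in Definition 2. It can be removed at the cost of $35$ further variables.

**Theorem 2 (Exact formula).** *For every $K\in\{1,2,\dots,\infty\}$ there is an explicit, strictly feasible formula whose region equals $\mathcal R(K)$ for all sources and distortion measures. Besides the sources and estimates, it has $3K+47$ variables if $K<\infty$, and $50$ if $K=\infty$. All its chains are anchored except for one unconditional independence.*

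The formula consists of (1), conditions (C1)–(C5), and conditions (M1)–(M4) of Appendix B, where the theorem is proved. Each maximum in (1) is written as an intermediate rate subject to two linear inequalities.

## IV. Known Cases and Related Work

*1) Common descriptions.* With constant states, (1) reduces to the following known result. It follows from [1, Theorem 1] by taking all private descriptions to be constant. Each description is quantized given the earlier ones and binned so that both listeners can decode it.

**Lemma 1 ([1]).** *Let $Z=(Z_1,Z_2,Z_3)$ be a memoryless source, and let $V_\tau-(Z_{i(\tau)},V^{\tau-1})-Z$ for $1\le\tau\le3K$. Then the $K$-round region of $Z$ contains the rates*

$$R_i=\sum_{\tau:\,i(\tau)=i}\max_{j\ne i}I(Z_i;V_\tau|Z_j,V^{\tau-1})$$

*together with the expected distortions of any estimates $g_{ij}(Z_i,V)$.*

*2) Two terminals.* Take constant states, let $X_3=(X_1,X_2)$ and keep node 3 silent. Then (1) gives Kaspi's rates [2].

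*3) Bounds built from test channels.* Suppose that a bound generates a fixed list of auxiliaries in succession, each from specified earlier variables, and imposes finitely many strict linear information inequalities. Its chains have the form

$$\text{new variable}\;-\;\text{its inputs}\;-\;(X,\text{ all earlier variables}),$$

so it is regular, provided it has a solution. This covers the full bound of [1] for each $K$, with its rate splittings written as inequalities. It also covers extensions of that bound by joint decoding, forwarding, or a fixed number of extra layers.

## V. New Results on the Limits of Conventional Inner Bounds

### A. An unbounded multiplicative loss

Let $\omega_1,\omega_2$ be fair bits, let $\eta_1,\eta_2$ be Bernoulli$(\epsilon)$ with $0<\epsilon<1/2$, and let $\pi$ be uniform on $\{1,2\}$, all independent. Set

$$X_1=(\omega_1,\omega_2),\qquad X_2=(\pi,\ \omega_1\oplus\eta_1,\ \omega_2\oplus\eta_2),\qquad X_3=(\pi,\ \omega_\pi\oplus\eta_\pi).$$

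Node 3 outputs a pair $(j,c)$ and incurs the distortion $\mathbf 1\{\omega_j\ne c\}$. All other distortion measures are zero.

**Theorem 3.** *At zero distortion, the rates $(2H_2(\epsilon),H_2(\epsilon),0)$ are achievable in one round. For every $K$, every rate triple in the inner bound of [1, Theorem 1] at zero distortion satisfies $R_1+R_2+R_3\ge1/5$.*

*Proof.* Node 1 conveys $X_1$ to node 2 by Slepian–Wolf coding, and node 2 then compresses $\eta_\pi$ for node 3. This is recompression at a relay, as in cascade source coding [10], and it achieves the stated rates.

In the bound of [1], let $W$ collect the common descriptions, let $V_{ij}$ collect the private descriptions between nodes $i$ and $j$, and put $M=(W,V_{13})$. Add, over all rounds, the two sum-rate constraints for decoding at node 3. The descriptions generated by a node tell it nothing new about $X$, so the chain rule gives $R_1+R_2\ge I(X;W,V_{13},V_{23}|X_3)$. The same argument applies at node 1. Hence

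$$R_1+R_2\ge I(X;M|X_3),\qquad R_2+R_3\ge I(X;M|X_1).\tag{2}$$

By the Markov chains of [1], a description is generated from the speaker's source, the earlier common descriptions and, if it is private, the earlier private descriptions of the same pair. Summing out $V_{12}$ therefore leaves a factorization

$$p(m,v_{23}|x)=\phi(m,x_1)\,\psi(m,v_{23},x_2,x_3).$$

Fix $m$ of positive probability, and a triple $(v_{23},x_2,x_3)$ that occurs with it. The pair $(X_1,X_2)$ has full support and $X_3$ is a function of $X_2$. So every $x_1$ with $\phi(m,x_1)>0$ occurs with these values, and the corresponding output of node 3 is correct for all such $x_1$. Thus $M$ alone determines an index $j(M)$ and the bit $\omega_{j(M)}$.

Let $\delta=\Pr\{j(M)\ne\pi\}$. The fair bit $\omega_{3-\pi}$ is independent of $X_3$, and $(M,X_3)$ determines it when $j(M)\ne\pi$. Hence $I(X;M|X_3)\ge\delta$. Since $\pi$ is independent of $X_1$, Fano's inequality gives $I(X;M|X_1)\ge1-H_2(\delta)$. As $1-H_2(1/5)>1/5$, one of the two bounds in (2) is at least $1/5$. ∎

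### B. No regular formula is tight

Call a formula *valid* if its region lies in $\mathcal R(\infty)$ for all sources and distortion measures. An inner bound for any fixed $K$ is valid.

**Theorem 4.** *Fix a valid regular formula, an integer $\ell\ge1$ and a number $c>0$. There are a source, distortion measures and a rate $R$ such that $(R,0,0)$ is achievable at zero distortion in one round, while every zero-distortion point of the $\ell$-letter version has sum-rate greater than $R+c$.*

*Remark 3.* The proof uses source symbols of many sizes and two modes. Two symbols of equal size and opposite modes can be coded together at a saving, so an exact formula must track one balance of modes for each size. A regular formula can track only finitely many balances.

Fix positive integers $b\le k$. Let $f,g:\{0,1\}^k\to\{0,1\}^b$ be tables and let $\alpha,\beta\in\{0,1\}^k$ be addresses. Take the four to be jointly uniform subject to

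$$f(\beta)=g(\alpha).$$

Put $u=(f,\alpha)$ and $v=(g,\beta)$, and call $(u,v)$ a *component of size $k$*. With $w=2^kb+k$, each of $u$ and $v$ is uniform on $2^w$ values, and $H(u,v)=2w-b$.

Node 1 observes $(u,v)$. The other two nodes observe and want the following.

| | Observes in mode 0 | Observes in mode 1 | Wants |
|---|---|---|---|
| Node 2 | $f$ | $\alpha$ | $u$ |
| Node 3 | $\beta$ | $g$ | $v$ |

In either mode, the entropies of the two observations add up to $w$. The measures $d_{21}$ and $d_{31}$ count wrongly estimated components, and the other measures are zero. A letter of the *mixed source* is one component whose mode is an independent fair bit, observed by all three nodes.

**Lemma 2.** *For the mixed source, $((w-b/2,0,0),\mathbf 0)\in\mathcal R(1)$.*

*Proof.* Let $\mathcal E$ be the support of $(u,v)$. Fix a small $\delta>0$ and put $r=\lfloor(1-\delta)n/(2|\mathcal E|)\rfloor$. With probability tending to one, every element of $\mathcal E$ occurs at least $r$ times in each mode. Node 1 retains the first $r$ occurrences of each element in each mode. It describes the other positions and their contents with $n(H_2(\delta)+\delta\log|\mathcal E|)+o(n)$ bits.

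The retained symbols of the two modes form two sequences in one type class $\mathcal T$, where $\log|\mathcal T|\le(n/2)\log|\mathcal E|$. We use covering by permutations, as in [11]. A uniform permutation of the positions maps one given member of $\mathcal T$ to another with probability $1/|\mathcal T|$. By the union bound, some list of $\lceil3|\mathcal T|\ln|\mathcal T|\rceil$ permutations contains such a map for every pair.

Node 1 sends the index of a suitable permutation, using at most $n(w-b/2)+o(n)$ bits. This pairs each retained component with an identical one of the opposite mode. Node 2 reads $f$ from one member of the pair and $\alpha$ from the other, and node 3 reads $\beta$ and $g$. Let $n\to\infty$ and then $\delta\to0$. ∎

**Lemma 3.** *Assume $1+2b\log k\le k$. For $n$ independent components of size $k$ and any random variable $W$,*

$$I(u^n;v^n|W)\ge n(b-1)-\frac bk\big[I(W;f^n)+I(W;\beta^n)\big].$$

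*By symmetry, the same holds with $(g,\alpha)$ in place of $(f,\beta)$.*

*Proof.* We drop the superscript $n$ and use the copy technique of [12]. Let $\mathbf v$ consist of $s=k^2$ conditionally independent copies of $v$ given $(u,W)$, and let $\boldsymbol\beta$ collect their addresses. Then

$$sI(u;v|W)=I(u;\mathbf v|W)+\Lambda,\qquad\text{where }\ \Lambda=sH(v|W)-H(\mathbf v|W)\ge0.\tag{3}$$

Let $\Delta$ be the expected number of distinct addresses among the $s$ copies, summed over the $n$ components. Given $(\alpha,\mathbf v)$, the entries of $f$ at these addresses are known. Hence $H(u|\mathbf v,W)\le nk+b(n2^k-\Delta)$. Also $H(u|W)\ge nb2^k-I(W;f)$, so

$$I(u;\mathbf v|W)\ge b\Delta-nk-I(W;f).\tag{4}$$

To describe $\boldsymbol\beta$, give the pattern of equalities in each component and then the distinct addresses. This shows that $H(\boldsymbol\beta)\le ns\log s+k\Delta$. Since $H(\mathbf v|W)\le H(\boldsymbol\beta)+sH(v|\beta,W)$,

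$$\Lambda\ge sH(\beta|W)-H(\boldsymbol\beta)\ge snk-sI(W;\beta)-ns\log s-k\Delta.\tag{5}$$

In (3), use $\Lambda\ge(b/k)\Lambda$ and substitute (4) and (5). The terms in $\Delta$ cancel, leaving

$$I(u;v|W)\ge nb-n\,\frac{1+2b\log k}{k}-\frac{I(W;f)}{k^2}-\frac bk I(W;\beta),$$

which implies the claim. ∎

Given $b$ and $N$, choose sizes $k_1<\dots<k_N$ in succession so that

$$k_q\ge Nb,\qquad k_q\ge1+2b\log k_q,\qquad k_q\ge2Nb\,w_{q-1},\tag{6}$$

where $w_q=2^{k_q}b+k_q$ and $w_0=0$.

**Lemma 4.** *Let each source letter consist of independent components, of which $\nu_q^0$ and $\nu_q^1$ have size $k_q$ and the fixed modes $0$ and $1$ respectively. The nodes may also observe an arbitrary additional source that is independent of the components. Put $\nu_q=\nu_q^0+\nu_q^1$ and $\nu=\sum_q\nu_q$. Then every point of $\mathcal R(\infty)$ satisfies*

$$R_1+R_2+R_3\ge\sum_q\nu_q\Big(w_q-\frac b2\Big)+\frac b2\sum_q|\nu_q^1-\nu_q^0|-4\nu-w_N(D_{21}+D_{31}).$$

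*Proof.* It suffices to consider a code of length $n$. Let $M$ consist of its messages and the whole additional source. Let $\bar u,\bar v$ collect all the components. Let $O_2,O_3$ be the parts of them observed by nodes 2 and 3, and put $P=I(M;O_2)+I(M;O_3)$.

Since $O_2$ is a function of $\bar u$, Fano's inequality applied to each component gives

$$H(\bar u|M)\le H(O_2)-I(M;O_2)+n(\nu+w_ND_{21}),$$

and likewise for $\bar v$. Therefore

$$\begin{aligned}n(R_1+R_2+R_3)&\ge I(M;\bar u,\bar v)\\&=H(\bar u,\bar v)-H(\bar u|M)-H(\bar v|M)+I(\bar u;\bar v|M)\\&\ge n\sum_q\nu_q(w_q-b)+P+I(\bar u;\bar v|M)-2n\nu-nw_N(D_{21}+D_{31}).\end{aligned}\tag{7}$$

Put $m_q=\max(\nu_q^0,\nu_q^1)$. Let $\bar u_q,\bar v_q$ collect the $nm_q$ components of size $k_q$ in a most frequent mode. Then

$$\begin{aligned}I(\bar u;\bar v|M)&\overset{(a)}\ge\sum_qI(\bar u_q;\bar v_q|M,\bar v_1,\dots,\bar v_{q-1})\\&\overset{(b)}\ge\sum_q\Big[nm_q(b-1)-\frac b{k_q}(P+2n\nu w_{q-1})\Big]\\&\overset{(c)}\ge nb\sum_qm_q-2n\nu-P,\end{aligned}$$

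where

- step (a) is the chain rule;
- step (b) uses Lemma 3 and $H(\bar v_1,\dots,\bar v_{q-1})\le n\nu w_{q-1}$;
- step (c) uses (6).

Substitute this in (7) and use $2m_q=\nu_q+|\nu_q^1-\nu_q^0|$. ∎

*Proof of Theorem 4.* Suppose that the conclusion fails. By Lemma 2, for every mixed source the $\ell$-letter version then has a zero-distortion point of sum-rate at most $w-b/2+c$.

Let $N$ exceed the dimension of the vector of joint entropies of the formula's variables. Take an integer $b$, to be specified at the end, and sizes satisfying (6). For each $q$ there is a solution for $\ell$ letters of the mixed source of size $k_q$ with the following two properties:

- its sum-rate is at most $\ell(w_q-b/2+c+1)$;
- its expected total number of wrong estimates is at most $2^{-\ell}/w_N$.

Let $h_q$ be its entropy vector and $\rho_q$ its real vector.

*1) Conditioning on the modes.* The pattern of modes $\sigma\in\{0,1\}^\ell$ is a function of each node's source variable. Conditioning on it preserves an anchored chain $V-V'-V''$. This is immediate if $V'$ determines $\sigma$. If an end term, say $V$, determines $\sigma$, then $I(V;V''|V',\sigma)\le I(V;V''|V')=0$.

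Let $h_q^\sigma$ be the entropy vector of the conditional distribution given $\sigma$. Conditioning on $\ell$ bits changes an entropy by at most $\ell$, so

$$\Big\|\sum_\sigma h_q^\sigma-2^\ell h_q\Big\|_\infty\le\ell2^\ell.\tag{8}$$

Under each conditional distribution, the expected number of wrong estimates is at most $1/w_N$.

*2) Unbalancing the modes.* Write $\mathbf 1$ for the all-one pattern. By the choice of $N$, there are reals $\lambda_q$ with

$$\sum_q|\lambda_q|=1,\qquad\sum_q\lambda_qh_q^{\mathbf 1}=0.$$

The entropy of node 1's source is a coordinate of $h_q^{\mathbf 1}$, and it equals $\ell(2w_q-b)$. Hence

$$\sum_q\lambda_q(w_q-b/2)=0.\tag{9}$$

Define nonnegative weights by $\mu_q^{\mathbf 1}=|\lambda_q|+\lambda_q$, and $\mu_q^\sigma=|\lambda_q|$ for $\sigma\ne\mathbf 1$. For a large integer $t$, take $\lfloor t\mu_q^\sigma\rfloor$ independent copies of each conditional distribution. Let each variable of the formula be the tuple of its copies.

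The Markov chains still hold, and entropies add. By (8), the resulting entropy vector is within $t\ell2^\ell+O(1)$ of $t2^\ell\sum_q|\lambda_q|h_q$ in every coordinate. Here and below, $O(1)$ refers to $t\to\infty$.

*3) Restoring the inequalities.* The pair $t2^\ell\sum_q|\lambda_q|(h_q,\rho_q)$ satisfies the homogeneous inequalities. Fix a solution that satisfies them strictly. Adjoin $\kappa t$ independent copies of it, and add $\kappa t$ times its real vector. For an integer $\kappa$ depending only on the formula and $\ell$, the added slack exceeds the error from step 2 for all large $t$. We obtain a solution with sum-rate at most

$$t(\Gamma+C),\qquad\text{where }\ \Gamma=\ell2^\ell\sum_q|\lambda_q|(w_q-b/2),\tag{10}$$

and $C$ depends only on the formula, $\ell$ and $c$.

*4) Contradiction.* The source of this solution has the form in Lemma 4, with

$$\nu_q=t\ell(2^\ell|\lambda_q|+\lambda_q)+O(1),\qquad|\nu_q^1-\nu_q^0|=t\ell|\lambda_q|+O(1),\qquad\nu\le t\ell(2^\ell+1).$$

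Let the distortion measures count wrong components and ignore the copies adjoined in step 3. Then $w_N(D_{21}+D_{31})\le\nu$. Validity, Lemma 4 and (9) show that the sum-rate is at least

$$t\big[\Gamma+\ell b/2-5\ell(2^\ell+1)\big]-O(1).$$

If $b$ was chosen with $\ell b/2>C+5\ell(2^\ell+1)$, this contradicts (10) for large $t$. ∎

## VI. Discussion

The converse of Theorem 1 stores a whole block code in the states. Bounding the auxiliary alphabets therefore gives finite-dimensional inner bounds whose union is dense in the region, but we prove no rate of convergence.

Theorems 2 and 4 locate what a conventional bound lacks. Anchored chains survive conditioning on a common part of the sources, and this is what allows the modes to be unbalanced in the proof of Theorem 4. The independence (M4) need not survive such conditioning.

The loss in Theorem 4 is additive and occurs on very large alphabets. We do not know whether some regular formula approximates every sum-rate within a constant factor. By Theorem 3, the bound of [1] does not.

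## VII. Summary

The three-terminal interactive rate-distortion region has an exact formula with finitely many auxiliaries of unbounded size, for any finite number of rounds and for unlimited rounds. Among strictly feasible formulas, one Markov chain that involves no source variable is both necessary and sufficient.

## Appendix A: Proof of Theorem 1

### A. Achievability

Fix a distribution in $\mathcal P(K)$, and relabel so that $S$ and $S'$ have the same law. Let $X(1),\dots,X(L)$ be source letters.

*Forward pass.* Draw $A(1)$ with the law of $A$, independently of the source. For $t=1,\dots,L$, put $Y_i(t)=(A_i(t),X_i(t))$. Generate $U(t)$ through the test channels of (C2), using fresh randomness, and compute $A(t+1)$ by (C3). By (C1) and induction, $(Y(t),U(t),A(t+1))$ has the law of $(Y,U,A')$.

*Backward pass.* Let $\xi$ be an independent table that holds, for each $a$, a sample of $B'$ given $A'=a$. Put $B(L+1)=\xi(A(L+1))$. For $t=L,\dots,1$, compute $B_i(t)$ and $\hat X_{ij}(t)$ from $(Y_i(t),U(t),B_i(t+1))$ by the maps in (C5).

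We claim that, for every $t$,

$$(Y(t),U(t),A(t+1),B(t+1))\ \text{ has the law of }\ (Y,U,A',B').\tag{11}$$

The state $B(t+1)$ is a function of $A(t+1)$, the table $\xi$, and the source letters and randomness after time $t$. Hence $B(t+1)-A(t+1)-(Y(t),U(t))$. By (C4), claim (11) holds at $t$ whenever $(A(t+1),B(t+1))$ has the law of $S'$. This is true at $t=L$ by construction. If (11) holds at $t$, then $(A(t),B(t))$ has the law of $S$, which is that of $S'$. Backward induction proves the claim. In particular, every position has the expected distortions in (1).

*Communication.* We apply Lemma 1 to the source

$$Z_i=(\xi,\ A_i(1),\ X_i(1),\dots,X_i(L)),$$

with distortions averaged over the $L$ positions.

If $K<\infty$, take $V_\tau=(U_\tau(1),\dots,U_\tau(L))$, and append $A_i(L+1)$ to the last description of node $i$. Each $Y_i(t)$ is a function of $Z_i$, so the chains required by Lemma 1 hold. Let $\mathcal A_i$ be the alphabet of $A_i$. For $i=i(\tau)$ and $j\ne i$,

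$$\begin{aligned}I(Z_i;V_\tau|Z_j,V^{\tau-1})&=H(V_\tau|Z_j,V^{\tau-1})-H(V_\tau|Z_i,V^{\tau-1})\\&\le LH(U_\tau|Y_j,U^{\tau-1})+\log|\mathcal A_i|-LH(U_\tau|Y_i,U^{\tau-1})\\&=L\,I(Y_i;U_\tau|Y_j,U^{\tau-1})+\log|\mathcal A_i|.\end{aligned}$$

The first entropy was bounded by subadditivity. The second is exact, because the test channels use independent randomness.

If $K=\infty$, use $U(t)$ as the descriptions of round $t$, and $A(L+1)$ as those of round $L+1$. Now $Y_j(t)$ is a function of $Z_j$ and the earlier rounds. The same calculation bounds the cost of $U_\tau(t)$ by $\max_{j\ne i}I(Y_i;U_\tau|Y_j,U^{\tau-1})$. The last round costs node $i$ at most $\log|\mathcal A_i|$.

In both cases $(Z_i,V)$ determines $B(L+1)$, and hence the entire backward pass of node $i$. Lemma 1 therefore gives the distortions in (1), at rates per source letter that exceed those in (1) by $O(1/L)$.

Finally, $(\xi,A(1))$ is independent of the source. Fixing its value in every letter of $Z$ turns a code for $Z$ into a deterministic code for $X$ with the same message sets. The original distortion vector is an average of the distortion vectors of these codes. Convexity and the limit $L\to\infty$ complete the direct part.

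### B. Converse for finite $K$

Take a code of length $n$, with source blocks $\mathbf X_i$ and messages $J$. Let $T$ be independent and uniform on $\{1,\dots,n\}$. Put $X=\mathbf X(T)$, let $\hat X_{ij}$ be the estimate at position $T$, and set $A_i=(T,\mathbf X_i(1{:}T-1))$. Define

$$(A_i',\,B_i',\,U)=\begin{cases}\big((T+1,\mathbf X_i(1{:}T)),\ (\mathbf X_i,J),\ \varnothing\big),&T<n,\\\big((1,\varnothing),\ \varnothing,\ J\big),&T=n.\end{cases}$$

Let $B_i=(\mathbf X_i,J)$ if $T>1$, and $B_i=\varnothing$ if $T=1$.

Condition (C1) holds because the source is memoryless, and (C3) is immediate. When $T=n$, the variable $Y_i$ contains the whole block $\mathbf X_i$, which gives (C2). For (C4), note that $A'$ determines $T$. If $T<n$ it also determines $(Y,U)$, and if $T=n$ then $B'$ is constant. In both cases $(Y_i,U,B_i')$ determines $(T,\mathbf X_i,J)$, which gives (C5). The law of $S'$ given $T=t$ is that of $S$ given $T=t+1$, taken cyclically, which gives (C6).

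Since $T$ is part of every $Y_j$,

$$I(Y_i;U_\tau|Y_j,U^{\tau-1})\le H(U_\tau|T)\le\frac1n\log|\mathcal J_\tau|.$$

The expected distortions are those of the code, so (1) holds.

### C. Converse for $K=\infty$

By concatenating codes and adding empty rounds, we may assume that the code has length $n$ and exactly $n$ rounds. Take three independent source blocks $\mathbf X^-,\mathbf X^0,\mathbf X^+$, with messages $J^-,J^0,J^+$, and take $T$ as before.

Put $X=\mathbf X^0(T)$, and let $\hat X_{ij}$ be the corresponding estimates. Let $U$ be round $T$ of $J^-$. Set

$$A_i=\big(T,\ \mathbf X_i^-,\ \text{the first }T-1\text{ rounds of }J^-,\ \mathbf X_i^0(1{:}T-1)\big),\qquad B_i=(\mathbf X_i^0,J^-,J^0).$$

If $T<n$, obtain $A_i'$ by replacing $T$ with $T+1$, and put $B_i'=B_i$. If $T=n$, put

$$A_i'=(1,\mathbf X_i^0,\varnothing,\varnothing),\qquad B_i'=(\mathbf X_i^+,J^0,J^+).$$

Conditions (C1), (C2) and the relaxed (C3) are immediate. Condition (C6) follows as before, with a shift by one block at $T=n$.

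If $T<n$, then $A'$ determines $(Y,U)$. If $T=n$, then given $A'$ the pair $(Y,U)$ depends only on $\mathbf X^-$, and $B'$ depends only on $\mathbf X^+$. This proves (C4).

For (C5), the only nontrivial case is $T=n$. There $(Y_i,U)$ determines $(\mathbf X_i^0,J^-)$, and $B_i'$ contains $J^0$. Lastly, $H(U_i|T)$ is at most the rate of node $i$, so (1) holds. ∎

## Appendix B: Proof of Theorem 2

We express (C6) by Markov chains. The first step uses the Fano and non-Fano configurations to force an event on which a given variable is constant.

A *frame* is a tuple $(F_1,F_2,F_3,F_{12},F_{13},F_{23},F_{123})$ with the following properties:

- $F_1,F_2,F_3$ are mutually independent;
- in each of the six triples $(F_i,F_j,F_{ij})$ and $(F_{ij},F_k,F_{123})$, where $\{i,j,k\}=\{1,2,3\}$, the variables are pairwise independent and each is a function of the other two.

A frame is *even* if $F_{23}$ is a function of $(F_{12},F_{13})$. It is *odd* if $F_1$ is a function of $(F_{12},F_{13},F_{23})$. The next fact is known from [13] and [14], and we include its proof.

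**Lemma 5.** *The support size of $F_1$ is a power of two, possibly $1$, in an even frame. It is odd in an odd frame.*

*Proof.* In each triple, fixing one variable gives a bijection between the full supports of the other two. Thus $F_{123}=\Phi(F_1,F_2,F_3)$, where $\Phi$ is bijective in each argument. Fix a base point, and label the values of each argument by the value of $\Phi$ when the other two are at the base point. All three supports then become one set with an element $0$, and

$$\Phi(x,0,0)=\Phi(0,x,0)=\Phi(0,0,x)=x.$$

The map $\Phi$ depends on arguments $i$ and $j$ only through $F_{ij}$. In turn, $F_{ij}$ is determined by the value of $\Phi$ with the remaining argument set to $0$. Hence

$$\Phi(x,y,z)=\Phi(\Phi(x,y,0),0,z)=\Phi(x,\Phi(0,y,z),0)=\Phi(\Phi(x,0,z),y,0).$$

Define $x+y=\Phi(x,y,0)$. Setting $y=0$ in the third expression gives $\Phi(x,0,z)=x+z$. Setting $x=0$ in the second then gives $\Phi(0,y,z)=y+z$. The display becomes

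$$(x+y)+z=x+(y+z)=(x+z)+y.$$

So $+$ is associative and commutative, has identity $0$, and is cancellative. It defines a finite abelian group, and $F_{ij}$ is a relabelling of $F_i+F_j$.

In an even frame, comparing $(-x,x,x)$ with $(0,0,0)$ gives $2x=0$ for all $x$. In an odd frame, comparing $(x,x,x)$ with $(0,0,0)$ shows that $2x=0$ implies $x=0$. Both claims follow from Cauchy's theorem. ∎

Call $(\Theta,E)$ a *marked pair* if the following hold:

- $E$ is a function of $\Theta$;
- $\Theta$ is the first variable of an odd frame;
- $\Theta$ is the first variable of a second tuple, which is an even frame conditionally on each value of $E$.

These are Markov chain conditions on $14$ variables. By Lemma 5, $E$ partitions the support of $\Theta$, which has odd size, into sets whose sizes are powers of two. One of these sets must be a singleton. Therefore **some value of $E$ determines $\Theta$.**

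Introduce a variable $G$ and a tuple $S^\circ=(S_1^\circ,\dots,S_6^\circ)$, and impose the following conditions.

- **(M1)** $(\Theta,E)$ and $(\Theta',E')$ are marked pairs, and $E,E'$ are functions of $G$.
- **(M2)** $G$ is independent of $(S,S',X)$.
- **(M3)** For $a=1,\dots,6$, the variables $S_a$ and $S_a^\circ$ determine each other given $(G,\Theta)$, and $S_a'$ and $S_a^\circ$ determine each other given $(G,\Theta')$.
- **(M4)** $G$ is independent of $S^\circ$.

**Lemma 6.** *Condition (C6) holds if and only if the distribution has an extension satisfying (M1)–(M4). The extension can be chosen so that the variables of the two marked pairs are jointly independent of $X$.*

*Proof.* Assume (M1)–(M4). Choose a value of $E$ that determines $\Theta$, and a value $g$ of $G$ that occurs with it. Given $G=g$, the variable $\Theta$ is constant, so (M3) gives coordinatewise bijections between $S$ and $S^\circ$. By (M2) and (M4), conditioning on $G=g$ changes neither the law of $S$ nor that of $S^\circ$. These laws therefore agree up to coordinatewise relabelling. The same argument applies to $S'$ and $S^\circ$, which proves (C6).

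Conversely, assume (C6), and relabel so that $S$ and $S'$ have the same law. Encode $(S,S')$ injectively as a string $\zeta\in\{0,1\}^r$ with $r\ge1$, and put $m=2^r+1$.

Independently of all the given variables, let $(E,E')$ equal $(1,0)$ and $(0,1)$ with probability $1/m$ each, and $(0,0)$ otherwise. Put $\Theta=0$ if $E=1$. If $E=0$, draw $\Theta$ uniformly from $\{1,\dots,2^r\}$, which we identify with $\{0,1\}^r$. Define $\Theta'$ from $E'$ in the same way, with fresh randomness.

Then $\Theta$ is uniform on $\mathbb Z_m$. Two fresh uniform elements of $\mathbb Z_m$, together with the partial sums, complete it to an odd frame. Given $E=0$, the same construction in $\{0,1\}^r$ gives an even frame. Given $E=1$, use the constant frame. Do the same for $\Theta'$. All these variables are jointly independent of $X$.

Put $S^\circ=S'$ if $E'=1$, and $S^\circ=S$ otherwise. Let $G$ consist of $(E,E')$, together with $\zeta\oplus\Theta$ if $E=0$ and $\zeta\oplus\Theta'$ if $E'=0$. Then (M1) holds. The keys are fresh and uniform, so (M2) holds. Each value of $G$ makes $S^\circ$ equal to a specified one of $S$ and $S'$, and these have the same law, so (M4) follows from (M2).

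If $E=1$, then $S^\circ=S$. If $E=0$, then $(G,\Theta)$ determines $S$, $S'$ and $S^\circ$. The primed statements hold in the same way, which proves (M3). ∎

To finish, replace (C6) in Theorem 1 by (M1)–(M4). This adds $6+1+2\cdot14=35$ variables to the twelve states and the descriptions, which gives the stated counts.

In every independence condition of the marked pairs, adjoin $X$ to one end of the chain. The new conditions imply the old ones, and the extension in Lemma 6 satisfies them, so the region is unchanged. Conditions (C1), (C2), (C4) and (M2) already contain a source variable, and functional dependences are anchored by Remark 1. Thus (M4) is the only unanchored chain. Large enough rates satisfy all the linear inequalities strictly. ∎
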